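\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}

\newcommand{\qed}{\hfill\rule{1.5mm}{1.5mm}\par\medskip}
\newcommand{\proof}{\noindent\textit{Proof. }}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Ck}{\mathcal{C}^k}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\LARGE\textbf{Approximation of maps into spheres\\[1mm] by regular maps with one sign changed}}
\vspace*{6mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short elementary proof of Bilski's theorem that $\Ck$ quasi-regulous maps are dense
among the continuous maps from a compact subset of $\R^n$ to a sphere. It uses the Weierstrass
approximation theorem and one Taylor polynomial, and it has a stronger conclusion: the
approximating map is obtained from a regular map by changing the sign of a single component on
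part of the domain.\\[1mm]
\textbf{Keywords:} regular map, quasi-regulous map, piecewise-regular map, sphere,
approximation.\\[1mm]
\textbf{MSC:} 14P05, 14P10, 26C15
\end{abstract}

\section{Introduction}

Polynomial approximation of a map into the unit sphere $\Sp^m\subset\R^{m+1}$ usually moves its
values off the sphere, and the defect cannot always be repaired by allowing denominators. For
instance, all regular maps $\Sp^1\times\Sp^1\to\Sp^2$ are null homotopic (see \cite{BoKu} or
\cite{BCR}, Theorem 13.5.1). Continuous rational maps do better, but there are compact
nonsingular varieties on which they too fail to be dense (see \cite{Ku14}).

Kucharz \cite{Ku18} showed that piecewise-regular maps (see Section \ref{prelim}) into $\Sp^m$ are
dense on every compact subset of a real algebraic variety. He asked whether, on a compact
nonsingular variety, the approximating maps can be taken of class $\Ck$. Bilski \cite{Bi} proved
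that they can, and that they can even be found in the smaller class which we now recall.

Let $W\subset\R^n$ be Zariski open. A function on $W$ is \textit{regular} if it is a quotient of
polynomials whose denominator has no zero in $W$. It is \textit{regulous} if it is continuous and
regular on a Zariski open dense subset of $W$. Topological terms not preceded by ``Zariski'' refer
to the Euclidean topology, and $|\cdot|$ is the Euclidean norm.

\medskip\noindent
\textbf{Definition} (\cite{Bi}). A map from a set $M\subset\R^n$ to $\R^l$ is \textit{$\Ck$
quasi-regulous} if each of its components extends to a $\Ck$ function $g$ on a Zariski open
neighborhood $W$ of $M$ in $\R^n$ such that $|g|=|f|$ for some regulous function $f$ on $W$.
\medskip

For compact $M$, approximation in the compact-open topology is the same as uniform approximation.
The first assertion below is the main theorem of \cite{Bi}. The second, which plainly implies it,
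is what we prove.

\begin{theorem}\label{main}
Let $M\subset\R^n$ be compact and let $k$ be a positive integer. Every continuous map
$u:M\to\Sp^m$ is a uniform limit of $\Ck$ quasi-regulous maps $M\to\Sp^m$.

More precisely, for every $\varepsilon>0$ there are a regular map $f:\R^n\to\Sp^m$, a Zariski open
neighborhood $W$ of $M$ in $\R^n$ and a $\Ck$ map $g:W\to\Sp^m$ such that\\[1mm]
(a) $|g-u|<\varepsilon$ on $M$,\\
(b) $g_i=f_i$ for $i=1,\ldots,m$, and $|g_{m+1}|=|f_{m+1}|$, on $W$.
\end{theorem}

Thus only one component of $g$ can fail to be regular. By the example of the torus, one
exceptional component is needed in general.

We understand real algebraic varieties as in \cite{Ku18}, so each is isomorphic to an algebraic
subset of some $\R^n$. The theorem therefore applies to their compact subsets. The map $g|_M$ is
piecewise-regular by Lemma \ref{piece}, so the answer to Kucharz's question is recovered as well.

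To the best of my knowledge, the proof in \cite{Bi} is the only earlier proof of the first
assertion. Bilski and Kucharz \cite{BiKu} extended $\Ck$ piecewise-regular approximation to all
uniformly rational targets, but they point out that their construction does not give
quasi-regulous maps. Bilski and Zaj\k{a}c \cite{BiZa} recently treated maps into real projective
spaces. They use \textit{quasi-regular} maps, defined as above with ``regular'' in place of
``regulous''. (This notion comes from \cite{KuKu}, which I know only through the account in
\cite{BiZa}.) Theorem \ref{main} gives, in particular, the counterpart of their result for spheres.

The argument of \cite{Bi} first replaces $u$ by a Nash map whose components have smooth zero sets.
It then solves a chain of $m$ Pythagorean equations by induction. At each step, signs are assigned
by matching connected components with the help of a tubular neighborhood, and estimates for
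derivatives of roots and quotients are needed because denominators may vanish.

None of this is needed here, since we only approximate the identity of the sphere. The upper
hemisphere is a graph over the unit ball of $\R^m$ and lies in one stereographic chart. Its
parametrization is therefore close to a regular map $F:\R^m\to\Sp^m$. By rotational symmetry, $F$
can be built from a single polynomial in one variable, and prescribing the $k$-jet of that
polynomial at $0$ makes $F_{m+1}$ vanish to order $k+1$ on the boundary of the ball. Then $F$ and
its mirror image fit together to form a $\Ck$ map outside the sphere. We compose this map with a
polynomial approximation of $u$ whose values lie just outside the sphere.

Several ingredients are borrowed. The idea of changing signs along zeros of high order is
Bilski's \cite{Bi}. Approximation in a stereographic chart is standard, and serves in \cite{Bi} for
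non-surjective maps. Deleting a hypersurface disjoint from $M$, so that signs can be chosen
independently on its two sides, also occurs in \cite{BiZa}, Lemma 6. Lemma \ref{poly} is an
instance of classical approximation with interpolation (cf.\ \cite{Wa}).

Section \ref{prelim} explains the link with piecewise-regular maps and constructs the polynomial in
one variable. Section \ref{mainproof} proves the theorem. No result of the works cited above is
used in either section.

\section{Preliminaries}\label{prelim}

\textbf{Definition} (\cite{Ku18}). Let $X$ be a subset of an algebraic set $V\subset\R^n$. A map
$X\to\Sp^m$ is \textit{regular} if it extends to a regular map on a Zariski locally closed subset
of $V$ containing $X$. A continuous map $X\to\Sp^m$ is \textit{piecewise-regular} if $V$ has a
finite partition into Zariski locally closed sets $S$ such that the map is regular on every
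connected component of every $X\cap S$.
\medskip

The first lemma is needed only for the application to Kucharz's question.

\begin{lemma}\label{piece}
If $f,g$ are as in Theorem \ref{main} and $V\subset\R^n$ is an algebraic set containing $M$, then
$g|_M$ is piecewise-regular.
\end{lemma}
\proof Partition $V$ into $Z=V\cap f_{m+1}^{-1}(0)$ and $V\setminus Z$. On $M\cap Z$ we have $g=f$.
On $M\setminus Z$ the function $g_{m+1}/f_{m+1}$ is continuous with values $\pm1$. Hence on each
connected component of that set, $g$ agrees with one of the two regular maps
$(f_1,\ldots,f_m,\pm f_{m+1})$.\qed

\begin{lemma}\label{poly}
For every positive integer $k$ and every $\eta>0$ there is a polynomial $R\in\R[s]$ such
that\\[1mm]
(a) $|R(s)-(1+\sqrt{s})|<\eta$ for $s\in[0,1]$,\\
(b) $R(s)^2-(1-s)$ is divisible by $s^{k+1}$.
\end{lemma}
\proof Let $T$ be the Taylor polynomial of degree $k$ of $\sqrt{1-s}$ at $0$. The Weierstrass
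theorem, applied in the variable $s^{k+1}\in[0,1]$, gives a polynomial $Q$ with
\[
|Q(s^{k+1})-(1+\sqrt{s}-T(s))|<\eta/2\quad\text{for }s\in[0,1].
\]
Since $T(0)=1$, we have $|Q(0)|<\eta/2$. Hence
\[
R(s)=T(s)+Q(s^{k+1})-Q(0)
\]
satisfies $(a)$. Also $R(s)=\sqrt{1-s}+O(s^{k+1})$ as $s\to0$, and squaring gives $(b)$.\qed

\section{Proof of Theorem \ref{main}}\label{mainproof}

Fix $\varepsilon>0$. Write points of $\R^{m+1}$ as $z=(x,t)\in\R^m\times\R$, and put
$q(x)=1-|x|^2$.

\medskip\noindent
\textit{Step 1. The upper hemisphere.} Inverse stereographic projection, in homogeneous form, is
the regular map
\[
\pi:\R^{m+1}\setminus\{0\}\to\Sp^m,\qquad
\pi(x,r)=\frac{(2rx,\;r^2-|x|^2)}{r^2+|x|^2}.
\]
If $(x,t)\in\Sp^m$ and $r=1+\sqrt{q(x)}=1+|t|$, then $r^2+|x|^2=2r$ and $r^2-|x|^2=2r|t|$, so
$\pi(x,r)=(x,|t|)$. Take $R$ from Lemma \ref{poly}, with $\eta<\frac12$, and define
\[
F(x)=\pi\bigl(x,R(q(x))\bigr).
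\]
This is a regular map from all of $\R^m$ to $\Sp^m$, because $R(q(0))=R(1)\neq0$. As $\pi$ is
uniformly continuous on $\{|x|\le1\}\times[\frac12,3]$, Lemma \ref{poly} $(a)$ lets us fix $\eta$
so small that
\begin{equation}\label{close}
|F(x)-(x,|t|)|<\varepsilon/2\quad\text{for }(x,t)\in\Sp^m.
\end{equation}
The numerator of $F_{m+1}$ is $R(q)^2-(1-q)$. By Lemma \ref{poly} $(b)$,
\begin{equation}\label{flat}
F_{m+1}=q^{k+1}H,\quad\text{where $H$ is regular on }\R^m.
\end{equation}

\medskip\noindent
\textit{Step 2. The change of sign.} Consider the shadow of the unit ball lit from above,
\[
D=\{z=(x,t):\ |z|\ge1,\ |x|<1,\ t<0\}.
\]
Let $\sigma=-1$ on $D$ and $\sigma=1$ elsewhere, and define $G:\R^{m+1}\to\Sp^m$ by
\[
G(x,t)=\bigl(F_1(x),\ldots,F_m(x),\ \sigma(x,t)F_{m+1}(x)\bigr).
\]
This map has three properties.

\smallskip
(i) \textit{$|G(z)-z|<\varepsilon/2$ on $\Sp^m$.} On the sphere we have $t=\sigma|t|$, so this is
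(\ref{close}).

\smallskip
(ii) \textit{The restriction of $G$ to $E=\{|z|\ge1\}$ is continuous.} At points of $E$ with
$|x|<1$ we have $t\ne0$ and $\sigma=\mathrm{sgn}\,t$. At points with $|x|>1$ we have $\sigma=1$. So
$\sigma|_E$ is locally constant except where $|x|=1$, and there $F_{m+1}$ vanishes by (\ref{flat}).

\smallskip
(iii) \textit{$G$ is of class $\Ck$ on $\R^{m+1}\setminus\Sp^m$.} Off $\overline{D}$ we have
$G(x,t)=F(x)$. A point of $\overline{D}\setminus\Sp^m$ satisfies $|x|\le1<|z|$ and $t\le0$, so it
lies in the open set $A=\{|z|>1,\ t<0\}$. On $A$ we have $\sigma=-1$ exactly where $q>0$. Hence, by
(\ref{flat}),
\[
G_{m+1}=-q^k|q|\,H\quad\text{on }A.
\]
This is of class $\Ck$, since $s\mapsto s^k|s|$ has the continuous $k$th derivative $(k+1)!\,|s|$.

\medskip\noindent
\textit{Step 3. Composition.} For $0<\delta<1$, the Weierstrass theorem gives a polynomial map
$P:\R^n\to\R^{m+1}$ with $|P-(1+\delta)u|<\delta$ on $M$. Then
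\[
1<|P|<3\quad\text{and}\quad|P-u|<2\delta\quad\text{on }M.
\]
By (ii), $G$ is uniformly continuous on $\{1\le|z|\le3\}$. We may therefore fix $\delta$ so small
that $|G\circ P-G\circ u|<\varepsilon/2$ on $M$. By (i), it follows that
$|G\circ P-u|<\varepsilon$ on $M$. Put
\[
W=\{y\in\R^n:|P(y)|^2\ne1\},\qquad f=F\circ(P_1,\ldots,P_m),\qquad g=G\circ P|_W.
\]
The set $W$ is Zariski open and contains $M$. The map $f:\R^n\to\Sp^m$ is regular, and
$g:W\to\Sp^m$ is of class $\Ck$ by (iii). We have just verified assertion $(a)$ of the theorem, and
$(b)$ holds by the definition of $G$.\qed

\end{document}
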